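\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\bigskip}

\title{Musical chairs with singly exponential words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\em Musical Chairs} game $MC(n,m)$, each of $n$ players follows a fixed cyclic word over $m$ chairs, and an adversarial {\em scheduler} may advance any player who shares a chair with another. The players win if they must eventually occupy distinct chairs. Afek, Babichenko, Feige, Gafni, Linial and Sudakov proved that the players can win exactly when $m\ge 2n-1$. Their words have doubly exponential length, and they asked for an explicit strategy with $2n-1$ chairs and substantially shorter words. We give such a strategy. Its words have length $n^{O(n)}$, and every game ends within $n^{O(n)}$ rounds. The same words are optimal for all subgames at once: any $k$ of them win on any $2k-1$ of the chairs. The method also shortens the words for oblivious renaming of $N$ players from triply exponential to $2^{O(N^2)}$. Whether words of polynomial length can win with $2n-1$ chairs remains open.
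\end{abstract}

\section{Introduction}

How much must a player remember in order to coordinate with others whom it cannot see? We study this question for a game introduced by Afek, Babichenko, Feige, Gafni, Linial and Sudakov~\cite{OC,MC}, in which a player's entire memory is its position in a fixed word.

The game $MC(n,m)$ has $n$ {\em players} and a set $[m]=\{1,\ldots,m\}$ of {\em chairs}. Before play begins, player $i$ commits to a finite word $\pi_i$ over $[m]$, which is read cyclically. The word must be {\em full}, meaning that every chair appears in it. An adversary, the {\em scheduler}, puts each player at an arbitrary position of its word, and the player sits on the chair written there. A player is {\em in conflict} if somebody else sits on its chair. In each round the scheduler chooses a nonempty set of players in conflict, and each of them advances to the next letter of its word. The game ends when no conflict is left. The words form a {\em winning strategy} if the game ends whatever the scheduler does. A family of $N\ge n$ full words is an $MC(n,m)$ {\em winning system} if any $n$ of its members form a winning strategy.

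The main theorem of~\cite{MC} says that a winning strategy exists if and only if $m\ge 2n-1$. The words constructed there for $m=2n-1$ have length doubly exponential in $n$. The same paper shows that with $7n$ chairs, random words of length $O(n\log N)$ suffice, and it poses the problem of finding explicit and substantially shorter words for $2n-1$ chairs. We know of no later improvement. Our first theorem removes one exponential.

\begin{thm}
\label{thm:main}
For all $N\ge n\ge 2$ there is an explicit $MC(n,2n-1)$ winning system with $N$ words, each of length $n^{O(N)}$, and every game on $n$ of these words ends within $n^{O(N)}$ rounds. In particular, $MC(n,2n-1)$ has an explicit winning strategy with words of length $n^{O(n)}$.
\end{thm}

Here {\em explicit} means that the letter in any given position can be computed in time polynomial in the numbers of words and chairs. Thus a player can follow the strategy for $MC(n,2n-1)$ with a counter of $O(n\log n)$ bits and polynomial time per move. A position in the words of~\cite{MC} takes exponentially many bits to write down.

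The words need not be tailored to the number of participants or to the chairs that are available. For a word $\pi$ and a set $A$ of chairs, let $\pi(A)$ be the word that remains when all letters outside $A$ are erased.

\begin{thm}
\label{thm:universal}
For all $N\ge1$ and $m\ge2$ there are explicit full words $\pi_1,\ldots,\pi_N$ over $[m]$, of length $m^{O(N+\log m)}$, with the following property. For every nonempty $S\subseteq[N]$ and every $A\subseteq[m]$ with $|A|\ge 2|S|-1$, the words $\pi_i(A)$, $i\in S$, form a winning strategy on the chairs of $A$. Every game on these words ends within $m^{O(N+\log m)}$ rounds.
\end{thm}

By the lower bound of~\cite{MC}, the condition $|A|\ge2|S|-1$ is necessary for every single pair $(S,A)$.

In {\em oblivious renaming}~\cite{OC} the players start at the beginning of their words, and if only $k$ of them take part, they must stay within the first $2k-1$ chairs. The words given for this task in~\cite{OC} have length triply exponential in the number $N$ of potential players. A variant of our construction removes two exponentials.

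\begin{thm}
\label{thm:renaming}
For every $N\ge2$ there are $N$ explicit full words over $[2N-1]$, of length $2^{O(N^2)}$, such that every game on any $k$ of them that starts from their first letters ends, and uses only the chairs $1,\ldots,2k-1$.
\end{thm}

The statement one would most like to have is Theorem~\ref{thm:main} with words of polynomial length. We have neither proved nor disproved it.

We close the introduction with a description of the method and of what it owes to earlier work. Three devices come from~\cite{MC}. We raise words to high powers so that one player outlasts others, we cut a game into periods during which the set of relevant players is fixed, and we strengthen the induction so that it survives the deletion of chairs. In~\cite{MC} the exponent of a power is at least the total length of the words built so far, since every single move of another player is treated as a fresh disturbance. Each step of that induction therefore squares the length.

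Our exponents do not depend on the length of the word being repeated. We order the players by seniority, and prove that a player who has enough room goes around its word at most about $12$ times as often as all its juniors together go around theirs. Here ``enough room'' means one chair for itself, one for each junior and two for each senior. The same count appears in the renaming algorithm of Attiya, Bar-Noy, Dolev, Peleg and Reischuk~\cite{ABDPR}, where the process of rank $r$ among $k$ needs only $r+k-1$ names. That algorithm, however, lets each process see the proposals of the others.

To prove this bound we split the chairs into two rooms and let every player alternate between them, with seniors staying longer. An overcrowded room may release about twice as many players as it needs to, and these then overcrowd the other room. A potential function shows that with $2n-1$ chairs this oscillation loses a little on every swing. Since the rooms are split recursively, only $O(\log n)$ levels are needed, and each multiplies the length by $2^{O(N)}$.

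\section{Musical chairs with blocked chairs}
\label{sec:model}

It is more convenient to let players pass freely over a chair than to erase it from their words. Throughout the paper we fix $m\ge2$ and a set $A\subseteq[m]$ of {\em open} chairs. The other chairs are {\em blocked}.

\medskip\noindent
{\bf Terminology.} Let each player of a set $S$ stand at some position of its cyclic word. A player is {\em movable} if its chair is blocked or is shared with another player of $S$. A {\em run} is a finite sequence of rounds, in each of which some set of movable players, possibly empty, advance by one letter. A {\em lap} is a move from the last letter of a word to its first letter. We write $\lambda_j$ for the number of laps of player $j$ in the run under discussion.

\begin{proposition}
\label{pro:lift}
Let the words $\pi_i$, $i\in S$, be full and let $A\ne\emptyset$. If the scheduler can play $R$ rounds against the words $\pi_i(A)$, then there is a run on the words $\pi_i$ with at least $R$ moves.
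\end{proposition}

\begin{proof}
Positions in $\pi_i(A)$ correspond to open letters of $\pi_i$. To imitate a round, advance the same players by one letter. Then use additional rounds to advance those who are on blocked chairs, until each reaches its next open letter.
\end{proof}

\section{An oblivious MC algorithm with short words}

\subsection{The words}
\label{sec:words}

The players are numbered $1,\ldots,N$. If $j<i$, we say that $j$ is a {\em junior} of $i$ and that $i$ is a {\em senior} of $j$. Put
\[
q=1000,\qquad K_i=m^2q^{\,i}.
\]
Fix a rooted binary tree whose leaves are the $m$ chairs. The set of chairs below a node is called a {\em zone}. Thus $[m]$ is a zone, and every zone $Z$ with more than one chair is the disjoint union of two smaller zones $Z_0$ and $Z_1$, its {\em rooms}. For each player $i$ and zone $Z$ we define a word $\pi_{i,Z}$ by
\begin{equation}
\label{eq:words}
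\pi_{i,\{c\}}=c,\qquad\qquad
\pi_{i,Z}=(\pi_{i,Z_0})^{K_i}\circ(\pi_{i,Z_1})^{K_i},
\end{equation}
where $\circ$ denotes concatenation and powers denote repetition. Player $i$ uses the word $\pi_i=\pi_{i,[m]}$. These words do not depend on $A$.

By induction, the letters of $\pi_{i,Z}$ are exactly the chairs of $Z$, so $\pi_i$ is full. If the tree has height $d$, then
\begin{equation}
\label{eq:length}
|\pi_i|\le m\,K_N^{\,d}.
\end{equation}
The words are explicit. The lengths of all the words $\pi_{i,Z}$ can be computed from~(\ref{eq:words}). A given position is then traced down the tree with one comparison and one reduction modulo a length at each level.

By a {\em run of $S$ in $Z$} we mean a run of the players $j\in S$ on the words $\pi_{j,Z}$, from arbitrary starting positions.

\begin{definition}
The {\em load} on a player $i\in S$ is
\[
\ell_i(S)=|\{j\in S: j<i\}|+2\,|\{j\in S: j>i\}|.
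\]
Player $i$ is {\em protected} in $(Z,S)$ if $\ell_i(S)<|Z\cap A|$.
\end{definition}

A protected player can still be moved forever if its juniors keep moving. The next proposition, on which all our results rest, says that it cannot get far ahead of them.

\begin{proposition}
\label{pro:main}
If $i$ is protected in $(Z,S)$, then in every run of $S$ in $Z$,
\[
\lambda_i\le 12\sum_{j\in S,\ j<i}\lambda_j+18m.
\]
\end{proposition}

We first derive Theorems~\ref{thm:main} and~\ref{thm:universal}, and prove the proposition in Section~\ref{sec:rooms}.

\subsection{The $MC(n,2n-1)$ upper bound}

\begin{cor}
\label{cor:laps}
Let $S=\{s_1<\cdots<s_k\}$ and suppose that $|Z\cap A|\ge2k-1$. In every run of $S$ in $Z$, player $s_r$ makes fewer than $2m\cdot13^r$ laps.
\end{cor}

\begin{proof}
Every load is at most $2k-2$, so every player is protected. Let $L_0=0$ and $L_r=\lambda_{s_1}+\cdots+\lambda_{s_r}$. Proposition~\ref{pro:main} gives $L_r\le13L_{r-1}+18m$, and hence $L_r\le\frac32m(13^r-1)$.
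\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:universal}]
Use a tree of height $d=\lceil\log_2m\rceil$. Since $2^d\le2m$ and $q<2^{10}$, inequality~(\ref{eq:length}) shows that every word has length at most
\[
L=(2m)^{10N+2\log_2m+1}.
\]
Let $|S|=k$ and $|A|\ge2k-1$. By Corollary~\ref{cor:laps} with $Z=[m]$, each player makes at most $2m\cdot13^kL$ moves in any run. By Proposition~\ref{pro:lift}, a game on the words $\pi_i(A)$, $i\in S$, lasts at most $2mk\cdot13^kL$ rounds. As $k\le N$, this proves Theorem~\ref{thm:universal}. Theorem~\ref{thm:main} is the case $m=2n-1$, $A=[m]$, $k=n$.
\end{proof}

\section{Crossing between two rooms}
\label{sec:rooms}

In this section we prove Proposition~\ref{pro:main} by induction on $|Z|$. If $Z$ is a single chair and $i$ is protected, then the chair is open and $S=\{i\}$, so $i$ cannot move.

Now let $Z$ have rooms $Z_0$ and $Z_1$, and assume the proposition for both of them. Fix a set $S$, a player $i$ protected in $(Z,S)$, and a run of $S$ in $Z$. Write
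\[
J=\{j\in S:j<i\},\qquad T=\{j\in S:j\ge i\},\qquad t=|T|.
\]
The assumption that $i$ is protected reads
\begin{equation}
\label{eq:protected}
|J|+2t\le|Z\cap A|+1\le m+1.
\end{equation}
In particular, $t\le m$ and $|J|\le m$.

\subsection{Crossings and exposed players}

A {\em crossing} is a move from one room to the other. The laps of $\pi_{j,Z}$ are exactly the crossings of $j$ from $Z_1$ to $Z_0$, so it is enough to count crossings.

List the crossings in chronological order, ordering those of the same round arbitrarily, and carry them out one at a time. This gives a sequence of {\em states}, where a state records only which room each player is in. Consecutive states differ by one crossing, and the situation at the start or end of any round is among the states. A {\em stay} of a player is a maximal interval of states throughout which it is in the same room.

In a given state, let $S_h$ be the set of players in room $Z_h$. A player $s\in T\cap S_h$ is {\em exposed} if it is not protected in $(Z_h,S_h)$. Players of $J$ are never called exposed. The {\em excess} of room $Z_h$ is
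\[
e_h=|J\cap S_h|+2\,|T\cap S_h|-1-|Z_h\cap A|.
\]
If $s$ is the $v$-th most junior member of $T\cap S_h$, then $\ell_s(S_h)=|J\cap S_h|+2|T\cap S_h|-1-v$. Consequently,
\begin{equation}
\label{eq:exposed}
\mbox{the $v$-th most junior member of $T\cap S_h$ is exposed if and only if $v\le e_h$.}
\end{equation}
By~(\ref{eq:protected}), in every state we have
\begin{equation}
\label{eq:sum}
e_0+e_1\le-1\qquad\mbox{and}\qquad e_0,e_1\le m.
\end{equation}

A crossing is {\em earned} if the player who makes it was exposed in some state of the stay that it ends. Otherwise it is {\em unearned}. In particular, all crossings of players in $J$ are unearned. Let $U$ be the number of unearned crossings.

A crossing is {\em critical} if it raises the excess of the room entered from a negative value to a nonnegative one. Cut the sequence of states at every crossing that is critical or unearned. We call the resulting intervals {\em phases} and denote their number by $P$. Note that $U\le P-1$.

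\begin{lemma}
\label{lem:phase}
Within a single phase,
\begin{itemize}
\item[(i)] all exposures take place in the same room, and
\item[(ii)] each player is exposed during at most one of its stays.
\end{itemize}
Hence each player makes at most $P$ earned crossings, and the run has at most $2mP$ crossings in all.
\end{lemma}

\begin{proof}
If someone is exposed in $Z_h$, then $e_h\ge1$, and so $e_{1-h}\le-2$. Before anyone is exposed in $Z_{1-h}$, some crossing must make $e_{1-h}$ nonnegative. The first such crossing is critical. This proves (i).

Suppose that a player is exposed during two stays in one phase. By (i), both are in the same room. Between them the player has a stay in the other room, and the crossing that ends this stay lies inside the phase. That crossing is therefore earned, so the player was exposed in the other room, contrary to (i). This proves (ii).

Every earned crossing ends a stay that contains an exposure, so by (ii) a player makes at most $P$ of them. The total number of crossings is at most $tP+U\le2mP$.
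\end{proof}

\subsection{A potential function}

We next show that the oscillation between the rooms dies out unless it is fed by unearned crossings.

\begin{lemma}
\label{lem:potential}
$P\le3U+2m+2$.
\end{lemma}

\begin{proof}
In a given state, let $p$ be the number of players who have been exposed so far during their current stay, counting the present state. Write $x^+=\max(x,0)$ and define
\[
\Phi=2p-e_0^+-e_1^+.
\]
We have $2p\le2t\le m+1$, and by~(\ref{eq:sum}) at most one excess is positive. Therefore $-m\le\Phi\le m+1$.

Consider a crossing. Just before it, let $e$ be the excess of the room entered and $e'$ the excess of the room left. Let $g=2$ if the crossing player is in $T$, and $g=1$ if it is in $J$. The two excesses become $e+g$ and $e'-g$. Put
\[
\delta=(e+g)^+-e^+,\qquad \delta'=(e')^+-(e'-g)^+.
\]

In the room left, loads only decrease, so nobody becomes exposed there. In the room entered, loads only increase, so everyone who was exposed remains so. We claim that the number of exposed players in that room grows by at most $\delta$. Suppose that it held $u$ members of $T$ before the crossing. By~(\ref{eq:exposed}), it held $\min(e^+,u)$ exposed players. If $e^+\le u$, the claim follows because the new number is at most $(e+g)^+$. If $e^+>u$, then all $u$ were already exposed, so the number grows by at most $1\le g=\delta$.

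It follows that $p$ grows by at most $\delta$. If the crossing is earned, then $p$ grows by at most $\delta-1$, because the stay just ended was counted in $p$. Since $e_0^++e_1^+$ changes by $\delta-\delta'$, the change in $\Phi$ is at most $\delta+\delta'$, and at most $\delta+\delta'-2$ for an earned crossing.

Now use $e'\le-1-e$. If $e\ge-1$, then $\delta'=0$ and $\delta\le2$, with $\delta\le1$ when $e=-1$. If $e\le-2$, then $\delta=0$ and $\delta'\le2$, with $\delta'\le1$ when $e=-2$. Thus $\delta+\delta'\le2$ always. A critical crossing has $e\in\{-1,-2\}$, and so $\delta+\delta'\le1$.

Summing over all crossings, we find that the total change in $\Phi$ is at most $2U$ minus the number of critical crossings. The total change is at least $-(2m+1)$. Hence there are at most $2U+2m+1$ critical crossings, and $P\le1+U+(2U+2m+1)$.
\end{proof}

\subsection{Unearned crossings are rare}

A {\em leak} is a stay of a player of $T$ that begins and ends with a crossing of that player, and during which the player is never exposed. Let $\Lambda$ be the number of leaks. Each leak ends with an unearned crossing, so $\Lambda\le U<P$.

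During a leak the player is protected in its room, so by the induction hypothesis it can reach the exit only if its juniors do a great deal of work. The point of the next lemma is that the work of one phase cannot serve many leaks at once.

\begin{lemma}
\label{lem:leak}
$\Lambda\le P/6$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a leak of player $s$ in room $Z_h$. Consider the rounds that come after the one in which $s$ enters, up to and including the one in which it leaves. In these rounds $s$ completes $K_s$ laps of the word $\pi_{s,Z_h}$, the last of them being its exit. Let $x(\sigma)$ be the number of these rounds in which somebody crosses. The final round is one of them, so the remaining rounds form at most $x(\sigma)$ intervals without crossings.

In each such interval the state is constant and belongs to $\sigma$. Only players of $S_h$ sit on chairs of $Z_h$, so their moves form a run of $S_h$ in $Z_h$, in which $s$ is protected. We may therefore apply the induction hypothesis to each interval.

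For $j<s$, let $n_j(\sigma)$ be the number of stays of $j$ in $Z_h$ that share a state with $\sigma$. (It is $0$ if $j\notin S$.) In each of these stays, $j$ completes at most $K_j$ laps of $\pi_{j,Z_h}$. Adding up over the intervals, and allowing $s$ one more lap in each round that contains a crossing, we get
\[
K_s\le12\sum_{j<s}K_j\,n_j(\sigma)+(18m+1)\,x(\sigma).
\]
Division by $K_s=m^2q^s$ gives
\begin{equation}
\label{eq:oneleak}
1\le12\sum_{j<s}q^{\,j-s}n_j(\sigma)+\frac{19}{m}\,q^{-s}x(\sigma).
\end{equation}

Let $u_j(\sigma)$ be the number of unearned crossings of $j$ between states of $\sigma$. Let $f_j(\sigma)$ be the number of phases contained in $\sigma$ in which $j$ is exposed in $Z_h$. We claim that
\begin{equation}
\label{eq:stays}
n_j(\sigma)\le3+u_j(\sigma)+f_j(\sigma).
\end{equation}
At most two of the stays counted by $n_j(\sigma)$ contain the first or the last state of $\sigma$. Each of the others lies inside $\sigma$ and ends with a crossing between two states of $\sigma$. At most $u_j(\sigma)$ of these crossings are unearned. In each remaining stay $j$ is exposed in $Z_h$ during some phase that meets $\sigma$, and by Lemma~\ref{lem:phase}(ii) different stays give different phases. Since $\sigma$ ends with an unearned crossing, all phases that meet $\sigma$, except possibly the first, are contained in it. This proves~(\ref{eq:stays}).

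We substitute~(\ref{eq:stays}) into~(\ref{eq:oneleak}) and sum over all leaks. The left side adds up to $\Lambda$. With $\rho=\sum_{a\ge1}q^{-a}=1/999$, the four parts of the right side are bounded as follows.

\begin{enumerate}
\item The constant $3$ contributes at most $36\rho\Lambda\le36\rho P$.

\item An unearned crossing of $j$ is counted in $u_j(\sigma)$ for at most one leak $\sigma$ of each player $s>j$. So the terms $u_j$ contribute at most $12\rho U\le12\rho P$.

\item Fix a phase in which somebody is exposed. By Lemma~\ref{lem:phase}(i), all its exposures are in one room $Z_h$. Let $\tau$ be the most senior player exposed in it. Suppose that a leak of $s$ in $Z_h$ contains this phase. In a state where $\tau$ is exposed, $s$ is in the same room and is not exposed, so $s>\tau$ by~(\ref{eq:exposed}). Each $s$ has at most one leak containing the phase. Hence the contribution of this phase to the terms $f_j$ is at most
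\[
12\sum_{s>\tau}\ \sum_{j\le\tau}q^{\,j-s}\le12\rho(1+\rho)\le13\rho.
\]
All phases together contribute at most $13\rho P$.

\item Different leaks of the same player $s$ involve disjoint sets of rounds. By Lemma~\ref{lem:phase}, their values $x(\sigma)$ add up to at most $2mP$. Summing over $s\ge1$, the terms $x$ contribute at most $38\rho P$.
\end{enumerate}

Altogether $\Lambda\le99\rho P\le P/6$.
\end{proof}

\subsection{Completing the induction}

Let $C$ be the number of crossings made by players of $J$. An unearned crossing by a player of $T$ ends either that player's first stay or a leak. By Lemma~\ref{lem:leak},
\[
U\le C+t+\Lambda\le C+m+P/6.
\]
Lemma~\ref{lem:potential} now gives $P\le3C+5m+2+P/2$. Since $m\ge2$, it follows that
\[
P\le6C+12m.
\]

The crossings of a player alternate in direction, and those in one direction are its laps. So each $j\in J$ crosses at most $2\lambda_j+1$ times, and $C\le2\sum_{j\in J}\lambda_j+m$. Player $i$ makes at most $P$ earned crossings and at most $P-1$ unearned ones, hence at most $P$ laps. We conclude that
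\[
\lambda_i\le P\le12\sum_{j\in J}\lambda_j+18m.
\]
This completes the proof of Proposition~\ref{pro:main}. \hfill$\Box$

\section{Oblivious renaming}

Proposition~\ref{pro:main} holds for every binary tree. For renaming we use a tree in which every initial segment of the chairs is a zone.

\medskip
\begin{proof}[Proof of Theorem~\ref{thm:renaming}]
Let $m=2N-1$ and let all chairs be open. For $2\le c\le m$, split the zone $[c]$ into the rooms $Z_0=[c-1]$ and $Z_1=\{c\}$. This tree has height $m-1$, so by~(\ref{eq:length}) the words $\pi_i$ have length $2^{O(N^2)}$.

Let players $s_1<\cdots<s_k$ start at the first letters of their words, and put $c=2k-1$. The game ends by Corollary~\ref{cor:laps} applied to $[m]$. If $c=m$, there is nothing more to prove.

If $c<m$, then $\pi_i$ begins with $(\pi_{i,[c]})^{K_i}$ for every $i$. Suppose that some player moves beyond this prefix, and consider the first round in which one does, say player $s_r$. Up to and including that round, the moves form a run in the zone $[c]$. In this run $s_r$ makes $K_{s_r}\ge m^2q^{\,r}>2m\cdot13^r$ laps, which contradicts Corollary~\ref{cor:laps}. So every player remains within its prefix, and these prefixes use only the chairs of $[c]$.
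\end{proof}

\section{Discussion and Open Problems}

We have shown that the optimal number $2n-1$ of chairs can be attained with explicit words of length $n^{O(n)}$. The main open problem is whether polynomial length is possible. We know of no superpolynomial lower bound, either for the length of the words or for the number of rounds. In the read/write model, renaming with $2n-1$ names takes only polynomially many steps~\cite{AM,BG}, so a proof of such a bound would presumably have to use the fact that the players are oblivious.

The exponent $n\log n$ is a product of two factors. The factor $n$ arises because every player has its own time scale $K_i$, and the factor $\log n$ because these scales are used again at every level of the tree. Can the second factor be removed, to give length $2^{O(n)}$? Going below exponential length by this method would require many players to share a time scale, and the proof of Lemma~\ref{lem:leak} does not allow for that.

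Two further questions concern the gap between Theorem~\ref{thm:main} and the random words of~\cite{MC}. First, do words of polynomial length suffice with $(2+\epsilon)n$ chairs, for every fixed $\epsilon>0$? Second, for fixed $n$ our winning systems have length exponential in the number $N$ of words, whereas with $7n$ chairs logarithmic length is enough. It would be interesting to determine the true dependence on $N$ when there are exactly $2n-1$ chairs.

\end{document}
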